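\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\K{\mathcal{K}}
\def\id{\mathrm{id}}
\def\eps{\varepsilon}
\def\bx{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the mean field limit for congestion dynamics]
{A short proof of the mean field limit for congestion dynamics in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Mellet and Wu showed that non-overlapping particles on the line, driven by a potential, converge to a solution of the continuity equation with a maximal density constraint. We give a short, self-contained proof of their results. Once the closely packed configuration is subtracted, the particle system and its limit satisfy exactly the same constraint in Lagrangian coordinates. One Gr\"onwall estimate then compares them directly, and no $BV$ bound or compactness lemma is needed in the limit. The argument requires fewer assumptions, and it also yields an error estimate and the strong convergence of the pressure.
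\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study $N$ particles of radius $r$ on the real line, which try to move with velocity $-\phi'$ but are not allowed to overlap. In the model of \cite{MV11,MRSV11}, their centers $\bx=(x_1,\dots,x_N)$ satisfy, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:micro}
\dot x_i=-\phi'(x_i)-N(\lambda_i-\lambda_{i-1}),\quad i=1,\dots,N,\qquad \lambda_0=\lambda_N=0.
\end{equation}
The multiplier $\lambda_i$ is a repulsive force which acts only when the $i$-th gap is closed:
\begin{equation}\label{eq:slack}
g_i(\bx):=x_{i+1}-x_i-2r\ge0,\qquad \lambda_i\ge0,\qquad \lambda_i\,g_i(\bx)=0,\qquad i=1,\dots,N-1.
\end{equation}
Our only assumption on the potential is
\begin{equation}\label{eq:phi}
\phi\in C^2(\R),\qquad L:=\sup_\R|\phi''|<\infty.
\end{equation}
The macroscopic counterpart of this system is the crowd motion model of \cite{MRS10},
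\begin{equation}\label{eq:macro}
\pa_t\rho=\pa_x(\rho\,\phi')+\pa_{xx}p,\qquad 0\le\rho\le1,\qquad p\ge0,\qquad p(1-\rho)=0.
\end{equation}

\medskip

In higher dimensions one does not expect to obtain the macroscopic model from the microscopic one \cite{MRSV11}. On the line, Kim, Mellet and Wu \cite{KMW} derived \eqref{eq:macro} from \eqref{eq:micro}--\eqref{eq:slack} in the limit $N\to\infty$, $2r=1/N$. Their proof is by compactness. It obtains uniform bounds from a time discretization, uses two interpolations of each unknown, proves a $BV$ estimate by controlling the growth of the gaps, and applies the Aubin--Lions lemma. A second compactness argument treats the Eulerian variables. Compactness is also the method of Perrin \cite{P26} for a second order version of the problem. A different particle approximation of \eqref{eq:macro}, with a regularized constraint, is studied in \cite{LMSS}.

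The purpose of this note is to prove the theorems of \cite{KMW} by a direct comparison instead. As in that paper, we use the mass variable $s\in(0,1)$, in which \eqref{eq:macro} becomes
\begin{gather}
\pa_tX=-\phi'(X)-\pa_s\Lambda,\qquad \Lambda(t,0)=\Lambda(t,1)=0,\label{eq:lag1}\\
\Lambda\ge0,\qquad \pa_sX\ge1,\qquad \Lambda\,(\pa_sX-1)=0.\label{eq:lag2}
\end{gather}
Condition \eqref{eq:lag2} is required for a.e.\ $t$, in the sense of measures on $(0,1)$ (see Remark~\ref{rem:measure}).

We write $H=L^2(0,1)$, with norm $\|\cdot\|$ and scalar product $\ip\cdot\cdot$. We denote by $\K\subset H$ the closed cone of nondecreasing functions, and we set $\id(s)=s$ and
\[
\mathcal E:=H^1(0,T;H)\times L^2(0,T;H^1_0(0,1)).
\]
The Eulerian variables associated with $(X,\Lambda)\in\mathcal E$ are
\begin{equation}\label{eq:euler}
\rho(t):=X(t)_\#(\mathrm ds),\qquad S(t,x):=\rho(t)\big((-\infty,x]\big),\qquad p(t,x):=\Lambda(t,S(t,x)).
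\end{equation}

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:macro} is a pair $(\rho,p)\in AC([0,T];\mathscr P_2)\times L^2(0,T;H^1(\R))$ which satisfies the equation in $\mathcal D'((0,T)\times\R)$ and the three constraints almost everywhere.
\end{definition}

Notation for Wasserstein spaces is recalled in Appendix~\ref{app:W}.

\begin{theorem}[Well-posedness of the limit problem]\label{thm:wp}
For every $X^0\in\id+\K$, the system \eqref{eq:lag1}--\eqref{eq:lag2} has exactly one solution $(X,\Lambda)\in\mathcal E$ with $X(0)=X^0$.

The pair $(\rho,p)$ given by \eqref{eq:euler} satisfies $\Lambda(t,s)=p(t,X(t,s))$, and it is the only weak solution of \eqref{eq:macro} with $\rho(0)=X^0_\#(\mathrm ds)$.
\end{theorem}

The corresponding fact for the particles is known \cite{MV11}. We include a short proof.

\begin{proposition}[Well-posedness of the particle system]\label{prop:micro}
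Let $r>0$, and let $\bx^0\in\R^N$ satisfy $g_i(\bx^0)\ge0$ for all $i$. Then \eqref{eq:micro}--\eqref{eq:slack} has exactly one solution with $x_i\in H^1(0,T)$, $\lambda_i\in L^2(0,T)$ and $\bx(0)=\bx^0$.
\end{proposition}

Given such a solution, let $X_N(t)$ be equal to $x_i(t)$ on $I_i:=(\frac{i-1}N,\frac iN]$, and put $X_N^0=X_N(0)$. Let $\Lambda_N(t)$ be the continuous function which is affine on each $I_i$ and satisfies $\Lambda_N(t,\frac iN)=\lambda_i(t)$. (This is the function $\tilde\Lambda_N$ of \cite{KMW}.)

\begin{theorem}[Lagrangian convergence]\label{thm:lag}
Let $2r=1/N$, and assume that $X_N^0\to X^0\in\id+\K$ in $H$. Let $(X,\Lambda)$ be the solution from Theorem~\ref{thm:wp}. Then
\begin{equation}\label{eq:rate}
\|X_N(t)-X(t)\|\le e^{Lt}\Big(\|X_N^0-X^0\|+\frac1N\Big)\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, $X_N\to X$ strongly in $H^1(0,T;H)$ and $\Lambda_N\to\Lambda$ strongly in $L^2(0,T;H^1_0(0,1))$.
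\end{theorem}

\begin{theorem}[Eulerian convergence]\label{thm:eul}
In the setting of Theorem~\ref{thm:lag}, let $(\rho,p)$ be the weak solution from Theorem~\ref{thm:wp}, and let
\[
\rho_N(t):=\frac1N\sum_{i=1}^N\delta_{x_i(t)},\qquad p_N(t,\cdot):=\sum_{i=1}^{N-1}\lambda_i(t)\,\chi_{[x_i(t),x_{i+1}(t))}.
\]
Then $W_2(\rho_N(t),\rho(t))$ is bounded by the right-hand side of \eqref{eq:rate}. In particular $\rho_N(t)\to\rho(t)$ narrowly, uniformly in $t\in[0,T]$. Moreover, $p_N\to p$ strongly in $L^2((0,T)\times\R)$.
\end{theorem}

These three theorems contain Theorems 1.1, 1.5 and 1.6 of \cite{KMW}. There, $\phi$ is also assumed to grow quadratically, and the hypotheses on the initial data are stronger than ours (Lemma~\ref{lem:data}). The convergence obtained there is in $C([0,T];L^q(0,1))$, $q<2$, for the positions, with no rate, and it is weak for the pressures.

\medskip

The proof rests on one observation. Let $\sigma_N$ be the step function describing $N$ closely packed particles. Then $(X_N-\sigma_N,\Lambda_N)$ satisfies \emph{exactly} the constraint that \eqref{eq:lag2} imposes on $(X-\id,\Lambda)$. Hence the computation which proves uniqueness in \cite[Proposition~4.1]{KMW} can also compare systems with different numbers of particles, and it shows that $(X_N)$ is a Cauchy sequence.

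The tools themselves are not new. Removing the excluded volume is a classical device for hard rods; see \cite{GNP}, and \cite{PW,P26} for congested flows. The use of the cone $\K$ and its polar, and of an $L^2$ stability estimate which makes particle approximations a Cauchy sequence, follows the work of Natile and Savar\'e \cite{NS} on sticky particles; see also \cite{BGSW}. The two estimates of Proposition~\ref{prop:est} are of a kind standard for monotone evolution equations \cite{B73}, and the saturation condition is already integrated by parts in \cite[Proposition~3.6]{KMW}. Uniqueness for \eqref{eq:macro} is due to Di Marino and M\'esz\'aros \cite{DMM}. We reprove it on the line by the $H^{-1}$ method familiar from the porous medium equation.

\medskip

Section~\ref{sec:micro} constructs the particle trajectories. Section~\ref{sec:limit} contains the main argument and proves Theorem~\ref{thm:lag}. The proof of Theorem~\ref{thm:wp} is completed in Section~\ref{sec:wp}, and Theorem~\ref{thm:eul} is proved in Section~\ref{sec:eul}. Appendix~\ref{app:data} deals with the initial data.

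\begin{remark}\label{rem:measure}
In \eqref{eq:lag2}, $\pa_sX$ must be the distributional derivative, as it is in the integrations by parts of \cite{KMW}. With the pointwise a.e.\ derivative, uniqueness would fail. Indeed, for $\phi=1+x^2/2$, the pair $X=s-\frac12+\operatorname{sgn}(s-\frac12)$, $\Lambda=-\int_0^sX$ would be an additional, stationary solution, in which two blocks push on each other across a vacuum.
\end{remark}

\begin{remark}
Sections~\ref{sec:micro} and~\ref{sec:limit} only use that the map $X\mapsto\phi'(X)$ is Lipschitz on $H$ and preserves the functions which are constant on each $I_i$. This remains true if one adds an interaction term $\int_0^1W'(X(s)-X(s'))\dd s'$ with $W''$ bounded. Thus Theorem~\ref{thm:lag} holds for the non-local model proposed in \cite[Remark~1.7]{KMW}, with $L+2\sup|W''|$ in place of $L$.
\end{remark}

\section{The microscopic model}\label{sec:micro}

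We prove here the existence part of Proposition~\ref{prop:micro} by penalization. Uniqueness will follow from Proposition~\ref{prop:est}. In this section $N$ is fixed, and constants may depend on it.

\begin{proof}[Proof of existence]
For $\eps>0$, consider \eqref{eq:micro} with $\lambda_i=\eps^{-1}g_i(\bx)_-$ for $1\le i\le N-1$, where $a_-=\max(-a,0)$. This is the system
\[
\dot x_i=-\phi'(x_i)-\pa_{x_i}V_\eps(\bx),\qquad V_\eps(\bx):=\frac N{2\eps}\sum_{i=1}^{N-1}\big(g_i(\bx)_-\big)^2.
\]
Its right-hand side is globally Lipschitz. Let $\bx^\eps$ be the solution starting from $\bx^0$, let $\lambda_i^\eps$ be its multipliers, and set $e(t)=\int_0^t|\dot\bx^\eps|^2$. We multiply by $\dot x_i^\eps$, sum, and use Young's inequality. Since $V_\eps(\bx^0)=0$ and $|\bx^\eps(t)-\bx^0|^2\le Te(t)$, we get
\[
e(t)+2V_\eps(\bx^\eps(t))\le\int_0^t\sum_i|\phi'(x_i^\eps)|^2\le C\int_0^t(1+e),
\]
with $C$ independent of $\eps$. By Gr\"onwall's lemma, $\bx^\eps$ is bounded in $H^1(0,T)$ and $g_i(\bx^\eps)_-\le C\sqrt\eps$. Hence $\lambda_i^\eps=-\frac1N\sum_{j\le i}(\dot x_j^\eps+\phi'(x_j^\eps))$ is bounded in $L^2(0,T)$.

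Along a sequence $\eps\to0$, we have $\bx^\eps\to\bx$ uniformly and weakly in $H^1$, and $\lambda_i^\eps\rightharpoonup\lambda_i\ge0$ in $L^2$. The limit satisfies \eqref{eq:micro} and $g_i(\bx)\ge0$. Finally, $\lambda_ig_i(\bx)=0$ because $\lambda_i^\eps g_i(\bx^\eps)=-\eps(\lambda_i^\eps)^2\to0$ in $L^1(0,T)$.
\end{proof}

\section{The limit $N\to\infty$}\label{sec:limit}

\subsection{A common formulation}

We first express the saturation condition as a scalar product in $H$.

\begin{lemma}\label{lem:ibp}
If $Y\in\K$ and $0\le\Lambda\in H^1_0(0,1)$, then
\begin{equation}\label{eq:ibp}
\ip{\pa_s\Lambda}{Y}=-\int_{(0,1)}\Lambda\dd(\pa_sY)\le0.
\end{equation}
In particular, $\ip{\pa_s\Lambda}Y=0$ if and only if the measure $\Lambda\,\pa_sY$ vanishes.
\end{lemma}

\begin{proof}
If $\Lambda$ has compact support in $(0,1)$, the identity follows by mollification from the definition of the nonnegative measure $\pa_sY$. In general we apply it to $(\Lambda-\delta)_+$. As $\delta\downarrow0$, this function increases to $\Lambda$ and converges to it in $H^1$.
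\end{proof}

Given $\sigma\in H$, we call $(X,\Lambda)\in\mathcal E$ a \emph{$\sigma$-solution} if, for a.e.\ $t$,
\begin{equation}\label{eq:sigma}
\pa_tX+\pa_s\Lambda=-\phi'(X),\qquad X-\sigma\in\K,\qquad\Lambda\ge0,\qquad\ip{\pa_s\Lambda}{X-\sigma}=0.
\end{equation}
Since $\K$ is closed, $X(t)-\sigma\in\K$ then holds for every $t$. By Lemma~\ref{lem:ibp}, this notion covers both models.
\begin{itemize}
\item The solutions of \eqref{eq:lag1}--\eqref{eq:lag2} are precisely the $\id$-solutions.
\item Let $\sigma_N:=(2i-1)r$ on $I_i$. For any solution of \eqref{eq:micro}--\eqref{eq:slack}, the pair $(X_N,\Lambda_N)$ is a $\sigma_N$-solution. Indeed, the equation in \eqref{eq:sigma}, restricted to $I_i$, is \eqref{eq:micro}. The other three conditions follow from \eqref{eq:slack}, because
\[
\pa_s(X_N-\sigma_N)=\sum_{i=1}^{N-1}g_i(\bx)\,\delta_{i/N}\qquad\text{and}\qquad\Lambda_N(t,i/N)=\lambda_i(t).
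\]
\end{itemize}
When $2r=1/N$, the value of $\sigma_N$ on $I_i$ is the midpoint of $I_i$, so that
\begin{equation}\label{eq:sigmaN}
\|\sigma_N-\id\|\le\frac1{2N}.
\end{equation}

\subsection{Estimates}

\begin{proposition}\label{prop:est}
Let $(X,\Lambda)$ be a $\sigma$-solution and let $(\bar X,\bar\Lambda)$ be a $\bar\sigma$-solution. Then
\begin{gather}
\|X(t)-\bar X(t)\|\le e^{Lt}\big(\|X(0)-\bar X(0)\|+2\|\sigma-\bar\sigma\|\big)\qquad\text{for all }t,\label{eq:stab}\\
\|\pa_tX\|^2+\|\pa_s\Lambda\|^2=\|\phi'(X)\|^2\qquad\text{for a.e. }t.\label{eq:pyth}
\end{gather}
\end{proposition}

\begin{proof}
Set $Y=X-\sigma$, $\bar Y=\bar X-\bar\sigma$, $d(t)=\|Y(t)-\bar Y(t)\|$ and $\delta=\|\sigma-\bar\sigma\|$, so that $\|X-\bar X\|\le d+\delta$. By \eqref{eq:sigma} and \eqref{eq:ibp},
\[
d\,d'=-\ip{\phi'(X)-\phi'(\bar X)}{Y-\bar Y}+\ip{\pa_s\Lambda}{\bar Y}+\ip{\pa_s\bar\Lambda}{Y}\le L(d+\delta)\,d.
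\]
The function $d$ is absolutely continuous and $d'=0$ a.e.\ on $\{d=0\}$. Hence $d'\le L(d+\delta)$ a.e., and $d(t)+\delta\le e^{Lt}(d(0)+\delta)$. Since $d(0)\le\|X(0)-\bar X(0)\|+\delta$, this proves \eqref{eq:stab}.

Next, let $t\in(0,T)$ be a time at which \eqref{eq:sigma} holds and $X$ is differentiable in $H$. Almost every $t$ has these properties. The function $\tau\mapsto\ip{\pa_s\Lambda(t)}{Y(\tau)}$ is nonpositive by \eqref{eq:ibp}, and it vanishes at $\tau=t$. Its derivative at that point, $\ip{\pa_s\Lambda(t)}{\pa_tX(t)}$, is therefore zero. Taking the squared norm of the equation in \eqref{eq:sigma} gives \eqref{eq:pyth}.
\end{proof}

For $\sigma=\bar\sigma$, estimate \eqref{eq:stab} shows that $X$ is determined by $X(0)$. The equation then determines $\pa_s\Lambda$, and hence $\Lambda$. This proves uniqueness, both in Proposition~\ref{prop:micro} and for \eqref{eq:lag1}--\eqref{eq:lag2}.

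\subsection{Passing to the limit}

The following argument also constructs the solution $(X,\Lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Let $Q=(0,T)\times(0,1)$. By \eqref{eq:stab} and \eqref{eq:sigmaN}, $(X_N)$ is a Cauchy sequence in $C([0,T];H)$. Its limit $X$ satisfies $X(0)=X^0$ and $X(t)-\id\in\K$, and $\phi'(X_N)\to\phi'(X)$ in $C([0,T];H)$.

By \eqref{eq:pyth}, $\pa_tX_N$ is bounded in $L^2(Q)$. Thus $X\in H^1(0,T;H)$ and $\pa_tX_N\rightharpoonup\pa_tX$. By the equation, $\pa_s\Lambda_N$ also converges weakly in $L^2(Q)$. In other words, $\Lambda_N\rightharpoonup\Lambda$ in $L^2(0,T;H_0^1(0,1))$ for some $\Lambda\ge0$, and \eqref{eq:lag1} holds. Since $X_N-\sigma_N\to X-\id$ strongly in $L^2(Q)$,
\[
\int_0^T\ip{\pa_s\Lambda}{X-\id}\dd t=\lim_{N\to\infty}\int_0^T\ip{\pa_s\Lambda_N}{X_N-\sigma_N}\dd t=0.
\]
The integrand on the left is nonpositive by \eqref{eq:ibp}, so it vanishes for a.e.\ $t$. Hence $(X,\Lambda)$ is the unique $\id$-solution starting from $X^0$, and \eqref{eq:rate} follows from \eqref{eq:stab} and \eqref{eq:sigmaN}.

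Finally, we apply \eqref{eq:pyth} to both $(X_N,\Lambda_N)$ and $(X,\Lambda)$. It shows that the norm of $(\pa_tX_N,\pa_s\Lambda_N)$ in $L^2(Q)^2$ converges to the norm of its weak limit $(\pa_tX,\pa_s\Lambda)$. The convergence is therefore strong.
\end{proof}

\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}

By Lemma~\ref{lem:data}(a), every $X^0\in\id+\K$ is a limit of admissible particle configurations. So Section~\ref{sec:limit} gives existence and uniqueness for \eqref{eq:lag1}--\eqref{eq:lag2}, and only the Eulerian statements remain.

\begin{proof}[The pair $(\rho,p)$ is a weak solution]
Fix a time at which \eqref{eq:lag2} holds, and omit it from the notation. We have $X(s')-X(s)\ge s'-s$ for $s<s'$. Hence $S(X(s))=s$, which gives $p(X)=\Lambda$. Also, the preimage under $X$ of an interval of length $\ell$ has length at most $\ell$. Thus $S$ is $1$-Lipschitz and $0\le\rho=\pa_xS\le1$.

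Clearly $p\ge0$. Suppose that $p(x)>0$. Then $S(x)\in(0,1)$ and $\Lambda>0$ near $S(x)$. By \eqref{eq:lag2}, $X(s)=s+c$ near $S(x)$ for some constant $c$. Consequently $S(y)=y-c$ for $y$ near $S(x)+c$. As $S$ is monotone, this forces $x=S(x)+c$, so $\rho=1$ near $x$. We have shown that
\begin{equation}\label{eq:supp}
p(1-\rho)=0,\qquad\text{and hence}\qquad|\{p>0\}|\le1.
\end{equation}
In particular $\|p\|_{L^2(\R)}\le\sup\Lambda\le\|\pa_s\Lambda\|$.

The set $\{X\le x\}$ is an interval with endpoints $0$ and $S(x)$, so $p(x)=\int_{\{X\le x\}}\pa_s\Lambda\dd s$. By Fubini's theorem,
\begin{equation}\label{eq:dp}
-\int_\R p\,\psi'\dd x=\ip{\pa_s\Lambda}{\psi(X)}\qquad\text{for all }\psi\in C_c^\infty(\R).
\end{equation}
Since $\|\psi(X)\|^2=\int\psi^2\rho\le\int\psi^2$, this gives $\|\pa_xp\|_{L^2(\R)}\le\|\pa_s\Lambda\|$.

We now let $t$ vary. The bounds above show that $p\in L^2(0,T;H^1(\R))$. By \eqref{eq:W} we have $W_2(\rho(t_1),\rho(t_2))\le\int_{t_1}^{t_2}\|\pa_tX\|\dd t$, so $\rho\in AC([0,T];\mathscr P_2)$. Finally, \eqref{eq:lag1} and \eqref{eq:dp}, applied to $\psi'$, yield
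\[
\frac{d}{dt}\int_\R\psi\,\rho\dd x=\ip{\psi'(X)}{\pa_tX}=-\int_\R\psi'\phi'\rho\dd x+\int_\R\psi''p\dd x,
\]
which is the equation in \eqref{eq:macro}.
\end{proof}

\begin{proof}[Uniqueness of weak solutions]
Let $(\rho_1,p_1)$ and $(\rho_2,p_2)$ be weak solutions with the same initial density. Set
\[
U(t,x)=\int_{-\infty}^x(\rho_1-\rho_2)(t,y)\dd y,\qquad q=p_1-p_2,\qquad G=\phi'\,\pa_xU+\pa_xq.
\]
The second moments of $\rho_j(t)$ are bounded on $[0,T]$. Hence $|U|\le C/(1+x^2)$ and $\int|\phi'\rho_j|^2\le\int|\phi'|^2\rho_j\le C$, so that $G\in L^2((0,T)\times\R)$. By \eqref{eq:W} and $|U|\le1$, we also have $U\in C([0,T];L^2(\R))$, with $U(0)=0$.

The equation says that $\pa_x(\pa_tU-G)=0$. For $\eta\in C_c^\infty(0,T)$, the function $\int_0^T(\eta'U+\eta G)\dd t$ is thus constant in $x$. It lies in $L^2(\R)$, so it vanishes. Therefore $\pa_tU=G$, and integration by parts gives
\[
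\frac d{dt}\int_\R U^2\dd x=-\int_\R\phi''U^2\dd x-2\int_\R q\,(\rho_1-\rho_2)\dd x\le L\int_\R U^2\dd x,
\]
because $q(\rho_1-\rho_2)=p_1(1-\rho_2)+p_2(1-\rho_1)\ge0$. Hence $U=0$, that is, $\rho_1=\rho_2$. Then $\pa_xq=G=0$, and $q=0$ since $q$ is square integrable.
\end{proof}

\section{Convergence in Eulerian variables}\label{sec:eul}

The discrete and the limiting Eulerian variables are given by the same formula \eqref{eq:euler}. There is thus no need to pass to the limit in the equation a second time.

\begin{proof}[Proof of Theorem~\ref{thm:eul}]
Since $\rho_N(t)=X_N(t)_\#(\mathrm ds)$, the bound on $W_2$ follows from \eqref{eq:W} and \eqref{eq:rate}. It implies that $\rho_N(t_N)\to\rho(t)$ in $W_2$ whenever $t_N\to t$, which gives the uniform narrow convergence.

Let $S_N(t,\cdot)$ be the distribution function of $\rho_N(t)$. It equals $i/N$ on $[x_i,x_{i+1})$, and $0$ or $1$ outside $[x_1,x_N)$. Hence $p_N(t,x)=\Lambda_N(t,S_N(t,x))$. For a.e.\ $t$, conditions \eqref{eq:slack} show that $\{p_N>0\}$ is a union of fewer than $N$ intervals of length $1/N$. By \eqref{eq:supp}, $p_N-p$ therefore vanishes outside a set of measure at most $2$. On that set we use
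\[
|p_N-p|\le|\Lambda_N(S_N)-\Lambda(S_N)|+|\Lambda(S_N)-\Lambda(S)|\le\|\pa_s(\Lambda_N-\Lambda)\|+\|\pa_s\Lambda\|\,|S_N-S|^{1/2}.
\]
Together with \eqref{eq:W}, this gives
\[
\|p_N-p\|_{L^2(\R)}\le\sqrt2\,\|\pa_s(\Lambda_N-\Lambda)\|+\|\pa_s\Lambda\|\,\|X_N-X\|^{1/2}.
\]
The right-hand side tends to $0$ in $L^2(0,T)$ by Theorem~\ref{thm:lag}.
\end{proof}

\appendix

\section{Initial data}\label{app:data}

Part (b) below shows that the hypotheses of \cite[Theorems 1.5 and 1.6]{KMW} imply ours. The energy bound which is also assumed there is not needed.

\begin{lemma}\label{lem:data}
Let $X^0\in\id+\K$ and $2r=1/N$.
\begin{enumerate}
\item[(a)] The positions $x_i^0=N\int_{I_i}X^0\dd s$ satisfy $g_i(\bx^0)\ge0$, and $X_N^0\to X^0$ in $H$.
\item[(b)] For any admissible positions such that $X_N^0\to X^0$ in $L^1(0,1)$ and $\sup_N(x_N^0-x_1^0)<\infty$, we have $X_N^0\to X^0$ in $H$.
\end{enumerate}
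\end{lemma}

\begin{proof}
(a) We have $x^0_{i+1}-x^0_i=N\int_{I_i}\big(X^0(s+\frac1N)-X^0(s)\big)\dd s\ge\frac1N$. Averaging over the $I_i$ is a contraction of $H$ which converges to the identity on $C([0,1])$, hence on all of $H$.

(b) The functions $X_N^0$ have bounded mean and bounded oscillation, so $|X_N^0|\le M$ for some $M$. Then $|X^0|\le M$ a.e., and $\|X_N^0-X^0\|^2\le2M\|X_N^0-X^0\|_{L^1}\to0$.
\end{proof}

\section{The Wasserstein metric}\label{app:W}

We denote by $\mathscr P_2$ the set of probability measures on $\R$ with finite second moment, and by $W_1,W_2$ the usual Wasserstein distances. Convergence in $W_2$ implies narrow convergence and convergence of the second moments. As in \cite{KMW}, $\rho\in AC([0,T];\mathscr P_2)$ means that $W_2(\rho(t_1),\rho(t_2))\le\int_{t_1}^{t_2}m\dd t$ for some $m\in L^2(0,T)$ and all $t_1<t_2$. Let $\rho,\bar\rho\in\mathscr P_2$ have distribution functions $S,\bar S$, and let $X,\bar X\in H$ be any maps which push $\mathrm ds$ forward to $\rho,\bar\rho$. Then
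\begin{equation}\label{eq:W}
\|S-\bar S\|_{L^1(\R)}=W_1(\rho,\bar\rho)\le W_2(\rho,\bar\rho)\le\|X-\bar X\|;
\end{equation}
see \cite[Proposition~2.17]{S15} for the equality. The inequalities follow from the definition of $W_1$ and $W_2$.

\end{document}
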